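\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for the Spouse-Loving Variant \\ of the Oberwolfach Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bolohan, Buchanan, Burgess, \v{S}ajna, and Van Snick: if $n$ is even, $m\ge 5$ divides $n$, and $n\ne 4m$ when $m$ is odd, then $K_n$ with a duplicated 1-factor has a 2-factorization into $m$-cycles. The essential case is $n=2m$ with $m$ odd, where the original proof treats six congruence classes and seven sporadic values of $m$. We use a single construction for all odd $m\ge 7$, whose verification comes down to inspecting ten edges.

\medskip
\noindent {\em Keywords:} Oberwolfach Problem, Spouse-Loving Variant, 2-factorization, starter 2-factor, doubling construction.
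\end{abstract}

\section{Introduction}

In the {\em Oberwolfach Problem}, $n$ guests dine repeatedly at round tables of prescribed sizes, and any two of them are to be neighbours at exactly one meal. That is, the edges of $K_n$ are to be partitioned into copies of a given 2-factor. This forces $n$ to be odd. When $n$ is even, one regards the guests as couples and makes an exception for spouses. In the {\em Spouse-Avoiding Variant} of Huang, Kotzig, and Rosa \cite{HuaKot}, spouses are never neighbours. For tables of equal size, both problems were settled in \cite{AlsHag,AlsSch,HofSch}.

Our subject is the {\em Spouse-Loving Variant}, in which spouses are neighbours twice. The graph to be decomposed is now $K_n+I$, obtained from $K_n$ by adding a second copy of each edge of a 1-factor $I$. As in \cite{BolBuc}, we write OP$^+(n;m)$ for the instance in which every table has $m$ seats. By the work of Assaf, Mendelsohn, and Stinson \cite{AssMenSti} and of Lamken and Mills \cite{LamMil}, OP$^+(n;3)$ is solvable precisely when $6\mid n$ and $n\ge 18$. For larger tables, Bolohan, Buchanan, Burgess, \v{S}ajna, and Van Snick obtained the following.

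\begin{theo}[\cite{BolBuc}]\label{the:main}
Suppose that $n$ is a positive even integer, that $m\ge 5$, and that $n\ne 4m$ if $m$ is odd. Then OP$^+(n;m)$ is solvable exactly when $m$ divides $n$.
\end{theo}

The proof in \cite{BolBuc} reduces the theorem in a few lines to the case $n=2m$ with $m$ odd, and nearly all of its work goes into constructing a starter 2-factor for this case. That construction depends on $m$ modulo 12, uses two families of periodic blocks with six different endings, and is modified separately for $m=5,9,11,13,17,21,25$.

In this paper, we give a simpler proof of Theorem~\ref{the:main}. From \cite{BolBuc} we keep the reduction, the use of a starter, and the example for $m=5$, all of which are verified below. Our contribution is one starter that serves for every odd $m\ge 7$. We double a zigzag path and its negative, and then close up the resulting four paths with ten edges.

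The zigzag goes back to Walecki (see \cite{Als}), and doubling a labelled graph to obtain a starter is a method used by Buratti and Traetta \cite{BurTra}. Burgess, Danziger, and Traetta \cite{BurDanTra} applied it to the Spouse-Loving Variant. Their 2-factors of $K_n+I$ always contain an even cycle, so they do not include the case needed here.

\section{Preliminaries}

A {\em $C_m$-factor} of a graph is a spanning subgraph whose components are $m$-cycles, and a {\em $C_m$-factorization} is a partition of the edges into $C_m$-factors. Thus OP$^+(n;m)$ asks for a $C_m$-factorization of $K_n+I$. Up to isomorphism, this graph does not depend on the choice of $I$.

Let $K_{\alpha[s]}$ be the complete multipartite graph having $\alpha$ parts of $s$ vertices each. The only result we use without proof is the following special case of a theorem of Liu, on which \cite{BolBuc} also relies.

\begin{theo}[\cite{Liu}]\label{thm:Liu}
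If $\alpha\ge 3$, $s\ge 2$ is even, and $m\ge 5$ divides $\alpha s$, then $K_{\alpha[s]}$ has a $C_m$-factorization.
\end{theo}

For $m=2k+1$, label the vertices of $K_{2m}$ by $x_i$ and $y_i$, where $i\in\ZZ_m$. The edges $x_iy_i$ are said to have {\em difference} $0$; they form a 1-factor $I$. Every other edge can be written in exactly one way as $a_ib_{i+d}$ with $a,b\in\{x,y\}$ and $1\le d\le k$, and we say that it has {\em difference} $d$ and {\em type} $ab$. A {\em starter} is a $C_m$-factor of $K_{2m}$ that consists of
\begin{itemize}
\item two edges of difference $0$, and
\item for each difference $d=1,\ldots,k$, one edge of each type $xx$, $yy$, $xy$, $yx$.
\end{itemize}
Add each element of $\ZZ_m$ in turn to all subscripts of a starter. The resulting $m$ factors cover each edge of $I$ twice and every other edge once, so they form a $C_m$-factorization of $K_{2m}+I$.

\section{Results}

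\begin{lemma}\label{lem:starter}
A starter exists for every odd $m\ge 5$. Consequently, OP$^+(2m;m)$ is solvable for these $m$.
\end{lemma}

\begin{proof}
For $m=5$, take the cycles $x_0y_1y_4x_4x_3x_0$ and $y_0x_1y_3y_2x_2y_0$. Their edges are $x_2y_2$, $x_4y_4$ (difference 0); $x_3x_4$, $y_2y_3$, $x_0y_1$, $y_0x_1$ (difference 1); and $x_3x_0$, $y_4y_1$, $x_1y_3$, $y_0x_2$ (difference 2). From now on, let $m=2k+1$ with $k\ge 3$.

\medskip

{\sc Differences $3,\ldots,k$.} Consider the zigzag path in $\ZZ_m$ with successive vertices
$$Z:\quad k-1,\ -(k-2),\ k-3,\ \ldots,\ \eps, \qquad\mbox{where } \eps=(-1)^k.$$
Its negative $-Z$ runs from $-(k-1)=k+2$ to $-\eps$. These two paths are disjoint and cover all of $\ZZ_m$ except $0$, $k$, and $k+1$. Consecutive vertices of either path differ by $\pm3,\pm5,\ldots,\pm(2k-3)$, and modulo $m$ these are the residues $3,4,\ldots,m-3$, each listed once. So the edges of each path have the form $\{i,i+d\}$, with one edge for each $d=3,\ldots,k$.

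We replace every such edge by one of two pairs of edges of $K_{2m}$:
$$\mbox{{\em parallel:}}\quad x_ix_{i+d},\ y_iy_{i+d}, \qquad\qquad \mbox{{\em crossed:}}\quad x_iy_{i+d},\ y_ix_{i+d}.$$
For $d=3$, use the crossed pair in $Z$ and the parallel pair in $-Z$. For $d>3$, do the opposite. Each difference $3,\ldots,k$ then occurs exactly once in each type.

This gives four disjoint paths of length $k-2$, which cover all vertices except the six with subscripts $0$, $k$, and $k+1$. Since exactly one edge of $Z$ was crossed, their ends are as follows:
$$\begin{array}{ll}
P \mbox{ joins } x_{\eps} \mbox{ to } y_{k-1}, \qquad\quad & P' \mbox{ joins } y_{\eps} \mbox{ to } x_{k-1},\\[3pt]
Q \mbox{ joins } x_{-\eps} \mbox{ to } u_{k+2}, & Q' \mbox{ joins } y_{-\eps} \mbox{ to } v_{k+2},
\end{array}$$
where $u,v$ stand for the letters $x,y$ in some order.

\medskip

{\sc Differences $0,1,2$.} Add the four paths
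$$\begin{array}{ll}
R=x_{-1}\,x_1, & R'=y_{-1}\,v_0\,u_0\,y_1,\\[3pt]
S=y_{k-1}\,y_{k+1}\,x_{k+1}\,v_k\,u_{k+2}, \qquad\quad & S'=x_{k-1}\,u_k\,v_{k+2}.
\end{array}$$
Their internal vertices are the six uncovered vertices, each used once. Since $\{\eps,-\eps\}=\{1,-1\}$, comparing ends shows that
$$C=P\cup S\cup Q\cup R \qquad\mbox{and}\qquad C'=P'\cup S'\cup Q'\cup R'$$
are disjoint cycles, each of length $2(k-2)+5=m$. The ten added edges are listed below.
$$\begin{array}{c|llll}
\mbox{difference} & \multicolumn{4}{c}{\mbox{edges}}\\ \hline
0 & x_0y_0 & x_{k+1}y_{k+1} & & \\
1 & x_{k-1}u_k & y_{-1}v_0 & u_0y_1 & v_kx_{k+1}\\
2 & x_{-1}x_1 & y_{k-1}y_{k+1} & u_kv_{k+2} & v_ku_{k+2}
\end{array}$$
The types in the last two rows are $xu,yv,uy,vx$ and $xx,yy,uv,vu$. Whether $(u,v)$ is $(x,y)$ or $(y,x)$, both lists contain all four types. Hence $C\cup C'$ is a starter.
\end{proof}

For example, when $m=9$ the paths $Z$ and $-Z$ are $3,7,1$ and $6,2,8$, we have $(u,v)=(y,x)$, and the starter consists of
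$$C=x_1\,y_7\,y_3\,y_5\,x_5\,x_4\,y_6\,x_2\,x_8\,x_1 \quad\mbox{and}\quad C'=y_1\,x_7\,x_3\,y_4\,x_6\,y_2\,y_8\,x_0\,y_0\,y_1.$$

It remains to carry out the reduction from \cite{BolBuc}.

\begin{proof}[Proof of Theorem~\ref{the:main}]
A $C_m$-factor partitions the $n$ vertices into sets of size $m$, so the condition $m\mid n$ is necessary. Suppose that it holds.

Let $m$ be even. Deleting a 1-factor $J$ from $K_n$ leaves $K_{(n/2)[2]}$, which has a $C_m$-factorization by Theorem~\ref{thm:Liu}, as $n\ge m\ge 6$. Split $J$ into sets of $r=m/2$ edges, and complete each set $\{a_1b_1,\ldots,a_rb_r\}$ to an $m$-cycle by adding $b_1a_2,\ldots,b_{r-1}a_r,b_ra_1$. The added edges form a 1-factor $I$, and the $C_m$-factor $J\cup I$ completes a $C_m$-factorization of $K_n+I$.

Now let $m$ be odd. Then $n=2m\alpha$, where $\alpha\ne 2$ by hypothesis. The graph $K_n+I$ consists of $\alpha$ vertex-disjoint copies of $K_{2m}+I$ together with all edges between different copies. By Lemma~\ref{lem:starter}, each copy decomposes into $m$ $C_m$-factors. For $j=1,\ldots,m$, the $j$th factors of all the copies together form a $C_m$-factor of $K_n+I$. If $\alpha=1$, no edges remain. If $\alpha\ge 3$, the remaining edges form $K_{\alpha[2m]}$, and Theorem~\ref{thm:Liu} supplies the other factors.
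\end{proof}

\section{Conclusion}

No congruence classes arise in Lemma~\ref{lem:starter} because the paths $Z$ and $-Z$ have the same differences, so doubling them in opposite ways accounts for all differences greater than 2 at once. The parity of $k$ affects only the sign $\eps$ and the order of the letters $u,v$, and the ten closing edges work for either value of each. The case $m=5$ is separate because $Z$ then has no edge to cross.

The case $n=4m$ with $m$ odd lies outside Theorem~\ref{the:main}, and we have not treated it: there the reduction leaves the bipartite graph $K_{2m,2m}$, which has no odd cycles. Its solvability for $m\ge 5$ was conjectured in \cite{BolBuc} and later established by Shanmuga Vadivu, Panneerselvam, and Muthusamy \cite{ShaPanMut}.

\end{document}
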